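\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\qbar}{\overline{\Q}}
\newcommand{\qab}{\Q^{\mathrm{ab}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Yt}{\mathcal{Y}_N^{\langle\theta\rangle}}
\newcommand{\Zt}{\mathcal{Z}_N^{\langle\theta\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\baselinestretch}{1.2}

\begin{document}
\title{Complex conjugation and inertia on\\ Eisenstein components of cohomology}
\author{Claude}
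\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharifi's map from an unramified Iwasawa module to the cohomology of modular curves rests on a theorem matching two decompositions of an Eisenstein component, one defined by complex conjugation and one by inertia at $p$. We give a short proof of this theorem, in which a parity argument replaces the computation of the image of the Galois representation. The proof also shows that one decomposition group serves for all characters and tame levels, which answers a question of Sharifi.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $p \ge 5$ be a prime, and let $N \ge 1$ satisfy $p \nmid N\varphi(N)$. The conjectures of \cite{sh} compare cup products of cyclotomic units with modular symbols. The comparison is made through the action of $G_{\Q}$ on Eisenstein components $\Zt$ of the ordinary cohomology of the modular curves of levels $Np^r$. Here $\theta$ is an odd Dirichlet character of conductor $Np$ with $p \mid B_{1,\theta}$.

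The module $\Zt$ splits in two ways. Modular symbols are adapted to the eigenspaces of a fixed complex conjugation $\tau$. Ohta \cite{oh1,oh2} uses instead the eigenspaces of an element $\delta$ of an inertia group at $p$, and it is this splitting that produces unramified extensions. Theorem 4.3 of \cite{sh}, the one result stated there as a theorem, says that the two splittings coincide for a suitable choice of the inertia group and of $\delta$. It is the subject of this note.

Sharifi's proof finds in the image of $G_{\Q}$ the involution that acts by opposite signs on the two eigenspaces of $\delta$, and then conjugates it to $\tau$ by Sylow's theorem. If $\theta(\delta)$ has even order, a power of $\delta$ gives this involution. If the order is odd, he first determines the entire image of the Galois group of $\Q(\mu_{Np^{\infty}})$ \cite[Proposition 4.2]{sh}. This takes several of Ohta's results, among them that the products of off-diagonal entries generate the Eisenstein ideal, and the computation of the commutator subgroup of a group of generalized matrices. He then diagonalizes $\tau$ after extending scalars to the quotient field of the Iwasawa algebra and shows that the change of basis can be taken in that image.

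We know of no other proof in the literature. The later constructions of the comparison map go around the theorem. Fukaya and Kato \cite[Section 6]{fk} (see also \cite{fks}) use the weaker statement that one eigenspace of $\tau$ is a complement to the ordinary submodule. The construction of Oh and Sharifi sketched in \cite{lens} uses a splitting only modulo the Eisenstein ideal.

\subsection{A special case}

Our observation is that it suffices to make $\delta$ commute with $\tau$, and that this can be arranged by counting. Let $G$ be the finite group through which $G_{\Q}$ acts on a finite quotient of $\Zt$. The Eisenstein congruences force its commutator subgroup $P$ to be a $p$-group.

Suppose that the order of $\delta$ in $G$ is a power of a prime $q \neq p$. The Sylow $q$-subgroups of $G$ are permuted transitively by $P$, so their number is odd. The involution $\tau$ therefore normalizes one of them, say $Q$. It then centralizes $Q$, because $[\tau,Q] \subseteq P \cap Q = 1$. After conjugating $\delta$ into $Q$, we find that $\delta$ preserves both eigenspaces of $\tau$. On each, it is residually a scalar and has order prime to $p$, so it is a scalar. The argument is the same whether $q$ is even or odd.

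\subsection{Summary of the results}

Theorem \ref{main} is \cite[Theorem 4.3]{sh}, with the additional conclusion that the decomposition group and $\delta$ may be chosen independently of $\theta$ and $N$. The remark following Sharifi's theorem asks about independence of $\theta$. It obtains this when $N = 1$, or when $p \nmid B_{1,\theta^{-1}}$ for all $\theta$ under consideration.

The proof uses two classical facts about the Galois action: the Eichler--Shimura relation, and the shape at $p$ of the representation attached to an ordinary eigenform. It does not use the structure of the cohomology as a Hecke module, congruence modules, or the modules generated by off-diagonal entries. In Section \ref{map}, we deduce from the same facts the existence of the unramified homomorphism for which \cite{sh} invokes the theorem.

Several of the ideas are due to others. Splitting by an element of inertia is Ohta's method, and Sharifi already uses Sylow's theorem in a group with a large normal pro-$p$ subgroup. The computation of diagonal entries from the Eichler--Shimura relation in Lemma \ref{diag}a is indicated in \cite[Step 2]{lens}. Lemma \ref{class} is a standard consequence of Hall's theorem \cite{hall} or of the Schur--Zassenhaus theorem, although we prove it directly. Boston \cite{boston} used the latter theorem to control the prime-to-$p$ part of the image of a Galois deformation.

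\section{The Galois representation}

\subsection{Eisenstein components} \label{setup}

Fix a prime $p \ge 5$ and an embedding $\qbar \hookrightarrow {\bf C}$, and let $\tau \in G_{\Q}$ be the resulting complex conjugation. Superscripts $\pm$ denote eigenspaces of $\tau$. Let $\chi$ be the $p$-adic cyclotomic character and $\omega$ the Teichm\"uller character. Take $N$ and $\theta$ as in the introduction, regard $\theta$ as a character of $G_{\Q}$, and put $K = \Q(\mu_{Np^{\infty}})$.

We use Ohta's model of $X_1(Np^r)$, in which the cusp $\infty$ is rational. Let
$$
	V_r = H^1_{\text{\'et}}(X_1(Np^r)_{/\qbar};\qp)^{\mathrm{ord}}
$$
be the ordinary part for the adjoint operator $U_p^*$. It contains two natural lattices. The first comes from the integral cohomology of $X_1(Np^r)$. The second comes from that of $Y_1(Np^r)$ through the Manin--Drinfeld splitting. Their inverse limits under trace maps are finitely generated modules over Hida's cuspidal adjoint Hecke algebra $\mathfrak{h}^*$, with continuous $\mathfrak{h}^*$-linear actions of $G_{\Q}$.

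Let $R$ be the local factor of $\mathfrak{h}^*$ in which $\langle j \rangle^* = \theta\omega^{-1}(j)$ for $j \in (\Z/Np\Z)^{\times}$ and whose maximal ideal $\n$ contains the Eisenstein ideal
$$
	\I = (T_l^* - 1 - l\langle l \rangle^* \text{ for } l \nmid Np, \quad
	U_l^* - 1 \text{ for } l \mid Np).
$$
It is a complete noetherian local ring with finite residue field of characteristic $p$. In the notation of \cite{sh}, the $R$-components of the two inverse limits are $\Yt$ and $\Zt$, respectively. We write $M$ for either one. Thus $M$ is the inverse limit of the finite $p$-groups $M/\n^nM$.

Define $\psi \colon G_{\Q} \to R^{\times}$ by $\psi(\sigma) = (\chi(\sigma)\langle j \rangle^*)^{-1}$, where $\sigma$ acts on $\mu_{Np^{\infty}}$ as the $j$th power. This character is trivial on $G_K$ and satisfies
$$
	\psi(\tau) = -1, \qquad \psi \equiv \theta^{-1} \bmod \n.
$$
The two classical facts that we need are as follows.
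\begin{enumerate}
	\item[(A)] For each prime $l \nmid Np$, the module $M$ is unramified at $l$, and a geometric Frobenius $\Phi_l$ satisfies $\Phi_l^2 - T_l^*\Phi_l + l\langle l \rangle^* = 0$ on $M$.
	\item[(B)] Each inertia group $I_p$ at $p$ acts on $M/M^{I_p}$ through $\psi$.
\end{enumerate}
Fact (B) says that $(\sigma'-1)(\sigma-\psi(\sigma)) = 0$ for all $\sigma,\sigma' \in I_p$. Both facts are thus identities between operators, and $M$ inherits them from the $V_r$. On $V_r$, fact (A) is the Eichler--Shimura relation (see \cite[Section 5.1]{oh1} for this normalization). As for (B), the space $V_r \otimes \overline{\qp}$ is a sum of duals of the two-dimensional representations attached to ordinary eigenforms of weight two. Each summand has determinant $\psi$, and it contains a line fixed pointwise by $I_p$ by \cite[Theorem 2.1.4]{wiles} (see also \cite{mw,oh2}).

\subsection{Reduction modulo the Eisenstein ideal}

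\begin{lemma} \label{diag}
	The action of $G_{\Q}$ on $M$ has the following properties.
	\begin{enumerate}
	\item[a.] On $M/\I M = M^-/\I M^- \oplus M^+/\I M^+$, each $\sigma \in G_{\Q}$ has a block matrix of the form
	$$
		\begin{pmatrix} \psi(\sigma) & b(\sigma) \\ c(\sigma) & 1 \end{pmatrix}.
	$$
	\item[b.] The group $G_K$ acts on $M$ through a pro-$p$ quotient.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We have $\psi(\Phi_l) = l\langle l \rangle^*$ and $T_l^* \equiv 1 + \psi(\Phi_l) \bmod \I$. By (A) and the Chebotarev density theorem, every $\sigma \in G_{\Q}$ satisfies
	\begin{equation} \label{quad}
		\sigma + \psi(\sigma)\sigma^{-1} = 1 + \psi(\sigma)
	\end{equation}
	on $M/\I M$. With $\sigma\tau$ in place of $\sigma$, this reads $\sigma\tau - \psi(\sigma)\tau\sigma^{-1} = 1 - \psi(\sigma)$. Multiplying \eqref{quad} on the left by $\tau$ and adding the two equations gives
	$$
		\tau\sigma + \sigma\tau = (\tau+1) + \psi(\sigma)(\tau-1).
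	$$
	If $a$ and $d$ are the diagonal blocks of $\sigma$, then the left side is $\mathrm{diag}(-2a,2d)$, and the right side is $\mathrm{diag}(-2\psi(\sigma),2)$. This proves part a.

	For $\sigma \in G_K$, equation \eqref{quad} gives $(\sigma-1)^2M \subseteq \n M$. Hence $\sigma-1$ is nilpotent on each finite $p$-group $M/\n^nM$, and so $\sigma$ acts on that group with $p$-power order.
\end{proof}

\section{Comparison of the decompositions}

\subsection{Commuting with complex conjugation}

We call an element of a profinite group \emph{$p$-regular} if it has order prime to $p$ in every finite continuous quotient. Equivalently, the procyclic group that it generates has no nontrivial pro-$p$ quotient.

\begin{lemma} \label{class}
	Let $G$ be a finite group whose commutator subgroup $P$ is a $p$-group. Then the centralizer of any $p$-regular element $\delta \in G$ has $p$-power index.
\end{lemma}

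\begin{proof}
	We use induction on $|G|$, and we may assume that $\delta$ is not central. Then, for some prime $q \neq p$, some power $x$ of $\delta$ has $q$-power order and is not central. Its centralizer $H$ is a proper subgroup of $G$ containing $C_G(\delta)$. By induction, $[H:C_G(\delta)]$ is a power of $p$.

	Let $Q$ be a Sylow $q$-subgroup of $G$ containing $x$. Since $PQ$ is normal in $G$, every conjugate of $Q$ is a Sylow subgroup of $PQ$ and is therefore conjugate to $Q$ under $P$. That is, $G = PN_G(Q)$. As $[N_G(Q),Q] \subseteq P \cap Q = 1$, we have $N_G(Q) \subseteq H$. Thus $G = PH$, and $[G:H]$ is a power of $p$ as well.
\end{proof}

Let $\Omega$ be the maximal pro-$p$ extension of $\qab$, which is Galois over $\Q$. By Lemma \ref{diag}b, the action of $G_{\Q}$ on $M$ factors through $\Gal(\Omega/\Q)$ for every $N$ and $\theta$.

\begin{proposition} \label{commute}
	Every $p$-regular element $\delta \in G_{\Q}$ has a conjugate that commutes with $\tau$ on $\Omega$.
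\end{proposition}

\begin{proof}
	Let $E \subset \Omega$ be finite and Galois over $\Q$. The commutator subgroup of $\Gal(E/\Q)$ is the $p$-group $\Gal(E/E \cap \qab)$. By Lemma \ref{class}, the conjugacy class of $\delta$ in $\Gal(E/\Q)$ has odd cardinality. Since $\tau^2 = 1$, conjugation by $\tau$ fixes a member of this class. Hence the closed set
	$$
		S_E = \{ g \in G_{\Q} \mid g\delta g^{-1} \text{ commutes with } \tau \text{ on } E \}
	$$
	is nonempty. As $S_{EE'} \subseteq S_E \cap S_{E'}$ and $G_{\Q}$ is compact, the sets $S_E$ have a common element.
\end{proof}

\subsection{The decomposition theorem}

\begin{theorem} \label{main}
	One can choose a decomposition group $D_p \subset G_{\Q}$ at $p$, with inertia subgroup $I_p$, and a $p$-regular $\delta \in I_p$ with $\omega(\delta)$ of order $p-1$, so that the following holds. For all $N$ and $\theta$ as in Section \ref{setup}, and for $M = \Zt$ or $\Yt$, we have
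	$$
		M^+ = M^{I_p} \quad \text{and} \quad
		M^- = \{ x \in M \mid \delta x = \theta(\delta)^{-1}x \}.
	$$
	Moreover, $M^-$ is the set of all elements of $M$ that $\delta$ multiplies by a power of $\omega(\delta)$ different from $1$.
\end{theorem}

\begin{proof}
	In any inertia group at $p$, pick an element on which $\omega$ has order $p-1$. Let $\delta$ be its prime-to-$p$ component in the procyclic group that it generates. Then $\delta$ is $p$-regular and has the same value under $\omega$. We conjugate $\delta$ and the decomposition group together so that, by Proposition \ref{commute}, $\delta$ commutes with $\tau$ on $\Omega$. These choices do not involve $N$ or $\theta$.

	Set $u = \theta(\delta)^{-1}$. Since $\theta$ has conductor $Np$, its restriction to $I_p$ is a nontrivial power of $\omega$. Thus $u$ is a power of $\omega(\delta)$ different from $1$. Any such power $v$ satisfies $v - 1 \in \zp^{\times}$.

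	The element $\delta$ preserves $M^+$ and $M^-$. By Lemma \ref{diag}a, it acts as $1$ on $M^+/\n M^+$ and as $u$ on $M^-/\n M^-$. The automorphisms $\delta$ of $M^+/\n^nM^+$ and $u^{-1}\delta$ of $M^-/\n^nM^-$ are therefore unipotent, hence of $p$-power order. Their orders are also prime to $p$, so both are trivial. Letting $n$ grow, we obtain
	\begin{equation} \label{scalars}
		\delta|_{M^+} = 1 \quad \text{and} \quad \delta|_{M^-} = u.
	\end{equation}
	Both descriptions of $M^-$ follow, as does the inclusion $M^{I_p} \subseteq M^+$.

	Finally, $\delta$ acts on $M^+/M^{I_p}$ as $1$ by \eqref{scalars} and as $\psi(\delta)$ by (B). Since $\psi(\delta) - 1 \equiv u - 1 \bmod \n$ is a unit, this quotient is zero.
\end{proof}

\section{The comparison map} \label{map}

We finish with the application made of the theorem in \cite[Proposition 4.10]{sh}. Let $X_K$ be the unramified Iwasawa module of $K$, that is, the largest abelian pro-$p$ quotient of $G_K$ in which all inertia groups have trivial image. Take $M = \Yt$, and let $b$ be as in Lemma \ref{diag}a.

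\begin{corollary}
	The restriction of $b$ to $G_K$ induces a homomorphism
	$$
		\bar{b} \colon X_K \to \Hom_R(M^+/\I M^+, M^-/\I M^-)
	$$
	with $\bar{b}(g\sigma g^{-1}) = \psi(g)\bar{b}(\sigma)$ for $g \in G_{\Q}$. In particular, $\bar{b}$ factors through the $\theta^{-1}$-eigenspace of $X_K$.
\end{corollary}

\begin{proof}
	Matrix multiplication gives $b(\sigma\sigma') = \psi(\sigma)b(\sigma') + b(\sigma)$. As $\psi$ is trivial on $G_K$, the restriction of $b$ to $G_K$ is a continuous homomorphism to an abelian pro-$p$ group, with the stated equivariance. It remains to show that it vanishes on $I_l \cap G_K$ for one inertia group $I_l$ at each prime $l$.

	For $l \nmid Np$, this follows from (A). For $l = p$, it follows from Theorem \ref{main}, as $I_p$ fixes $M^+$ pointwise. Let $l \mid N$, and choose $g \in I_l$ with $\theta(g) \neq 1$. Since $\theta$ has order prime to $p$, the element $\psi(g) - 1$ is a unit. For $\sigma \in I_l \cap G_K$, the commutator $g\sigma g^{-1}\sigma^{-1} \in G_K$ lies in wild inertia, which is pro-$l$. Hence
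	$$
		0 = b(g\sigma g^{-1}\sigma^{-1}) = (\psi(g)-1)b(\sigma),
	$$
	and $b(\sigma) = 0$.
\end{proof}

\begin{remark}
	Sharifi's map $\phi_1'$ is obtained from $\bar{b}$ by identifying $M^+/\I M^+$ with $R/\I$ through twisted Poincar\'e duality. His criterion for it to be an isomorphism on an eigenspace is drawn from Ohta's work. We have not reproved these two points or the equivalences among the conjectures of \cite{sh}. They depend on the image computation of \cite[Proposition 4.2]{sh} only through the theorem proved above.
\end{remark}

\renewcommand{\baselinestretch}{1}
\begin{thebibliography}{FKS}

\bibitem[Bo]{boston} N. Boston, Explicit deformation of Galois representations, \emph{Invent. Math.} {\bf 103} (1991), 181--196.

\bibitem[FK]{fk} T. Fukaya and K. Kato, On conjectures of Sharifi, \emph{Kyoto J. Math.} {\bf 64} (2024), 277--420.

\bibitem[FKS]{fks} T. Fukaya, K. Kato, and R. Sharifi, Modular symbols in Iwasawa theory, in \emph{Iwasawa Theory 2012}, Springer, 2014; arXiv:1402.3850.

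\bibitem[Ha]{hall} P. Hall, A note on soluble groups, \emph{J. London Math. Soc.} {\bf 3} (1928), 98--105.

\bibitem[MW]{mw} B. Mazur and A. Wiles, On $p$-adic analytic families of Galois representations, \emph{Compositio Math.} {\bf 59} (1986), 231--264.

\bibitem[O1]{oh1} M. Ohta, Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves, \emph{Compositio Math.} {\bf 115} (1999), 241--301.

\bibitem[O2]{oh2} M. Ohta, Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves.~II, \emph{Math. Ann.} {\bf 318} (2000), 557--583.

\bibitem[S1]{sh} R. Sharifi, A reciprocity map and the two-variable $p$-adic $L$-function, \emph{Ann. of Math.} {\bf 173} (2011), 251--300; arXiv:0709.3591.

\bibitem[S2]{lens} R. Sharifi, Through the lens of the Eisenstein ideal, preprint, 2026; arXiv:2610.04943.

\bibitem[W]{wiles} A. Wiles, On ordinary $\lambda$-adic representations associated to modular forms, \emph{Invent. Math.} {\bf 94} (1988), 529--573.

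\end{thebibliography}
\end{document}
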